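\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\as}{\qquad\text{a.s.}}

\keywords{Elephant random walk, strong approximation, exact coupling, integral test}

\begin{document}
\title[Optimal strong approximation for the elephant random walk]
{Optimal strong approximation\\ for the elephant random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how closely a time-changed Brownian motion can follow, almost surely,
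the one-dimensional elephant random walk (ERW). For every memory parameter
$0\le p<1$, the optimal error is of order $\log n$, whereas earlier bounds grow like
powers of $n$. In the superdiffusive regime $3/4<p<1$, the Brownian motion is
independent of the limit $L$ of the rescaled walk, and its clock contains a term
proportional to $L^2$. This term can be dropped without loss if and only if
$p\le 15/16$. Above this threshold, dropping it raises the optimal error to
$n^{8p-15/2}$, up to a factor which we characterize by an integral test.
\end{abstract}
\maketitle

\section{Introduction}
\label{S-I}

The elephant random walk (ERW) of Sch\"utz and Trimper \cite{ST} is a walk $(S_n)$ on
the integers which, at each time, recalls one of its past steps at random, and
repeats it with probability $p$ or reverses it with probability $1-p$. It is diffusive
for $p<3/4$, critical for $p=3/4$ and superdiffusive for $p>3/4$.

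By martingale methods, Bercu \cite{Bercu} obtained the law of iterated logarithm, the
quadratic strong law and the asymptotic normality for $p\le 3/4$. For $p>3/4$, he proved
that $S_n/n^{2p-1}$ converges almost surely to a non-Gaussian variable $L$; see also
\cite{BB,CGS1}. Since then, the fluctuations around $L$ have been shown to be Gaussian
\cite{KT}, the density of $L$ has been studied in \cite{GLR,GLRS}, and the law of $S_n$
at a fixed time has been described by local limit theorems and Edgeworth expansions
\cite{MT,TV}. We address two questions about the whole trajectory.

The first one is how well $(S_n)$ can be approximated, almost surely, by a rescaled and
time-changed Brownian motion. Coletti, Gava and Sch\"utz \cite{CGS2} gave such an
approximation for $p\le 3/4$, with an error negligible on the scale of the law of
iterated logarithm. Related results for urns go back to Bai, Hu and Zhang \cite{BHZ}.
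The best rates we know of are due to Dedecker, Fan, Hu and Merlev\`ede
\cite[Remark 2.1]{DFHM} and to Zhang \cite{Zhang}, who also treats more general walks.
On the scale of $S_n$, they are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
memory & almost sure error & reference\\ \hline
$p\le 5/8$ & $n^{1/4+o(1)}$ & \cite{DFHM}\\
$5/8<p<3/4$ & $n^{2p-1+o(1)}$ & \cite{DFHM}\\
$p=3/4$ & $O(\sqrt n)$ & \cite{Zhang}\\
$3/4<p<1$ & $o(n^{1/2-\tau})$ for some $\tau>0$ & \cite{Zhang}
\end{tabular}
\end{center}
We replace each of these bounds by $O(\log n)$, and we show that $o(\log n)$ is
impossible. For the simple random walk $p=1/2$, this is the theorem of Koml\'os, Major
and Tusn\'ady \cite{KMT}. In the superdiffusive regime, our Brownian motion is moreover
independent of $L$, and it runs on an explicit clock which depends on $L$.

The second question is whether this random clock is necessary, since the approximation
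in \cite{Zhang} uses a deterministic one. The answer reveals a transition at $p=15/16$.
Up to and including this value, the deterministic clock still allows the error
$O(\log n)$. Above it, for nondecreasing $\varphi$, the error $O(n^{8p-15/2}\varphi(n))$
can be achieved if and only if $\sum 1/(n\varphi(n)^2)$ converges.

We do not embed a martingale into Brownian motion. On each dyadic block, we write the
law of the ERW as a change of measure of a walk with independent steps, to which
Sakhanenko's theorem \cite{Sak} applies. The logarithm of the density is close to a
quadratic functional of the path, so that the coupling survives the change of measure.
The errors made on early blocks would then be amplified by the memory. We show that they
only perturb the Gaussian law in an absolutely continuous way, and we remove them by
Goldstein's exact coupling theorem \cite{Gold}. The idea of comparing likelihood ratios
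under a Hungarian coupling comes from the theory of asymptotic equivalence of
experiments \cite{Nuss,GN}. Logarithmic couplings over bounded time intervals were
obtained in a different way by Kurtz \cite{Kurtz} for density dependent chains in
continuous time. Our logarithmic lower bound is the classical argument based on the
Erd\H{o}s--R\'enyi law \cite{ER}.

Section \ref{S-E} recalls the model and Section \ref{S-MR} states the results. The
coupling is built in Appendix A. Appendix B proves the logarithmic approximations, and
Appendix C deals with the transition at $p=15/16$.

\section{The elephant random walk}
\label{S-E}

Let $S_0=0$ and $S_n=X_1+\cdots+X_n$. The first step $X_1$ equals $1$ with probability
$q\in[0,1]$ and $-1$ otherwise. For $n\ge1$, an index $k$ is drawn uniformly from
$\{1,\ldots,n\}$, and $X_{n+1}$ is set to $X_k$ with probability $p$ and to $-X_k$ with
probability $1-p$, all these choices being independent. We leave aside the case $p=1$,
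where $S_n=nX_1$, and we put
\[
a=2p-1\in[-1,1).
\]
With $\cF_n=\sigma(X_1,\ldots,X_n)$, the walk is the inhomogeneous Markov chain given by
\begin{equation}
\label{TRANS}
\dP(X_{n+1}=\pm1\,|\,\cF_n)=\frac12\Bigl(1\pm\frac{aS_n}{n}\Bigr).
\end{equation}
We need two facts from \cite{Bercu}. For every $\kappa>\max(a,1/2)$,
\begin{equation}
\label{ROUGH}
S_n=O(n^\kappa)\as
\end{equation}
and, if $a>1/2$, the limit $L=\lim S_n/n^a$ exists almost surely. Both hold because
$S_n\Gamma(n)/\Gamma(n+a)$, $n\ge2$, is a martingale with increments $O(n^{-a})$, to
which Azuma's inequality and the martingale convergence theorem apply.

When $S_n=xn^a$, the next step has conditional variance $1-a^2x^2n^{2a-2}$. This leads us
to define, for $x\in\dR$ and $t\ge1$,
\begin{equation}
\label{DEFF}
\sigma_x(t)=\bigl(1-\min(a^2x^2t^{2a-2},1/4)\bigr)^{1/2}
\qquad\text{and}\qquad f_x(t)=t^{-a}\sigma_x(t).
\end{equation}
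The truncation at $1/4$ has no effect on $[N,\infty)$ as soon as $|x|\le N^{1-a}/2$.
For $a>1/2$, we also put $\tau_x(t)=\int_t^\infty f_x(s)^2\,ds$, so that for $t$ large
enough
\begin{equation}
\label{TAU}
\tau_x(t)=\frac{t^{1-2a}}{2a-1}-\frac{a^2x^2}{t}.
\end{equation}

All Brownian motions are standard, and they are defined on an extension of the
probability space of the walk. We use without further comment the transfer theorem
\cite[Theorem 6.10]{Kall}, by which any coupling of the law of a given random element
of a Polish space can be realized on such an extension.

\section{Main results}
\label{S-MR}

In this section, $K$ is an absolute constant, which depends neither on $p$ nor on $q$.

\subsection{The diffusive regime}
We begin with the case $0\le p<3/4$.

\begin{thm}
\label{T-DR}
There is a Brownian motion $W$ such that
\begin{equation}
\label{KMT-DR}
\limsup_{n\to\infty}\frac1{\log n}
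\Bigl|S_n-n^{2p-1}W\Bigl(\frac{n^{3-4p}}{3-4p}\Bigr)\Bigr|\le K\as
\end{equation}
For every Brownian motion $W$, the left-hand side is at least $1/4$ almost surely.
\end{thm}

\begin{rem}
The almost sure nature of the statement is essential. If $p>1/2$ and $q\ne1/2$, then
$|\dE[S_n]|$ is of order $n^{2p-1}$, so the error in \eqref{KMT-DR} cannot be
$O(\log n)$ in $\mathbb{L}^1$.
\end{rem}

\subsection{The critical regime}
For $p=3/4$, the clock becomes logarithmic and the error keeps the same order.

\begin{thm}
\label{T-CR}
There is a Brownian motion $W$ such that
\begin{equation}
\label{KMT-CR}
\limsup_{n\to\infty}\frac{\bigl|S_n-\sqrt n\,W(\log n)\bigr|}{\log n}\le K\as
\end{equation}
For every Brownian motion $W$, the left-hand side is at least $1/4$ almost surely.
\end{thm}

\begin{rem}
By Theorems \ref{T-DR} and \ref{T-CR}, the laws of iterated logarithm and the central
limit theorems of \cite{Bercu} follow from the corresponding properties of $W$.
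\end{rem}

\subsection{The superdiffusive regime}
Let now $3/4<p<1$. The next theorem extends the almost sure convergence of
\cite[Theorem 3.7]{Bercu} to an expansion with a logarithmic remainder.

\begin{thm}
\label{T-SR}
There is a Brownian motion $W$, independent of $L$, such that
\begin{equation}
\label{KMT-SR}
\limsup_{n\to\infty}\frac1{\log n}
\Bigl|S_n-n^{2p-1}L-n^{2p-1}W\Bigl(\frac{n^{3-4p}}{4p-3}-\frac{(2p-1)^2L^2}{n}\Bigr)\Bigr|
\le K
\end{equation}
almost surely, the argument of $W$ being positive for $n$ large enough. For every
Brownian motion $W$ independent of $L$, the left-hand side is at least $1/4$ almost
surely.
\end{thm}

We turn to the deterministic clock. For a Brownian motion $W$, denote
\[
R_n(W)=S_n-n^{2p-1}L-n^{2p-1}W\Bigl(\frac{n^{3-4p}}{4p-3}\Bigr).
\]

\begin{thm}
\label{T-BELOW}
Assume that $3/4<p\le15/16$. There is a Brownian motion $W$, independent of $L$, such that
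\begin{equation}
\label{KMT-BELOW}
\limsup_{n\to\infty}\frac{|R_n(W)|}{\log n}\le K\as
\end{equation}
For every Brownian motion $W$, the left-hand side is at least $1/4$ almost surely.
\end{thm}

\begin{thm}
\label{T-ABOVE}
Assume that $15/16<p<1$, and let $\varphi$ be a positive nondecreasing function on
$[1,\infty)$. If
\begin{equation}
\label{TEST}
\sum_{n=1}^\infty\frac1{n\varphi(n)^2}<\infty,
\end{equation}
then there is a Brownian motion $W$, independent of $L$, such that
\begin{equation}
\label{UPPER}
R_n(W)=O\bigl(n^{8p-15/2}\varphi(n)\bigr)\as
\end{equation}
If the series diverges, then every Brownian motion $W$, independent of $L$ or not,
satisfies
\begin{equation}
\label{LOWER}
\limsup_{n\to\infty}\frac{|R_n(W)|}{n^{8p-15/2}\varphi(n)}=\infty\as
\end{equation}
\end{thm}

\begin{rem}
For instance, when $p>15/16$, the error $O(n^{8p-15/2}(\log n)^{b})$ is attainable with
the deterministic clock exactly when $b>1/2$. The Brownian motion of Theorems
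\ref{T-BELOW} and \ref{T-ABOVE} is not that of Theorem \ref{T-SR}. Merely deleting the
term in $L^2$ from \eqref{KMT-SR} creates an error whose conditional standard deviation
is $(2p-1)|L|n^{2p-3/2}$, a positive power of $n$ for every $p>3/4$.
\end{rem}

\section*{Appendix A \\ The coupling approach}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{lem}{0}

Our construction rests on two published theorems.

\medskip
\noindent{\bf Sakhanenko's theorem} \cite{Sak}, see also \cite{Zai}.
{\it There is an absolute constant $c>0$ with the following property. Let
$\xi_1,\ldots,\xi_N$ be independent centered variables such that, for some $\beta>0$ and
all $k$, $\beta\,\dE[|\xi_k|^3e^{\beta|\xi_k|}]\le\dE[\xi_k^2]$. They can be coupled
with independent centered Gaussian variables $\zeta_1,\ldots,\zeta_N$ having the same
variances, in such a way that}
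\[
\dE\Bigl[\exp\Bigl(c\beta\max_{k\le N}\Bigl|\sum_{i\le k}(\xi_i-\zeta_i)\Bigr|\Bigr)\Bigr]
\le1+\beta\Bigl(\sum_{k\le N}\dE[\xi_k^2]\Bigr)^{1/2}.
\]
If $|\xi_k|\le2$ for all $k$, the assumption holds with $\beta=1/4$.

\medskip
\noindent{\bf Goldstein's theorem} \cite{Gold}, see also \cite[Chapter 4]{Thor}.
{\it If the laws of two random sequences with values in a Polish space agree on the
tail $\sigma$-field, then the sequences can be coupled so that, almost surely, they
coincide from some index on.}

\medskip
We use the second theorem in a conditional form.

\begin{lem}
\label{L-EXACT}
Let $\lambda$ be a real random variable and $V=(V_j)$ a random sequence in a Polish
space. Let $(Q_x)_{x\in\dR}$ be a measurable family of laws on the sequence space, each
of them trivial on the tail $\sigma$-field. Assume that the conditional law of $V$ given
$\lambda$ is almost surely absolutely continuous with respect to $Q_\lambda$. Then there
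is a sequence $V^*$, with conditional law $Q_\lambda$ given $\lambda$, such that almost
surely $V_j^*=V_j$ for all large $j$.
\end{lem}

\begin{proof}
Let $\lambda^*$ have the law of $\lambda$ and let $V^*$ have conditional law
$Q_{\lambda^*}$. If $A$ is a tail set for sequences of pairs, then
$A_x=\{v:((x,v_j))_j\in A\}$ is a tail set, so $Q_x(A_x)\in\{0,1\}$. Absolute
continuity gives $\dP(V\in A_\lambda\,|\,\lambda)=Q_\lambda(A_\lambda)$. Taking
expectations, we see that the laws of $((\lambda,V_j))_j$ and $((\lambda^*,V^*_j))_j$
agree on the tail $\sigma$-field. Under the coupling of Goldstein's theorem,
$\lambda^*=\lambda$ and $V^*_j=V_j$ for all large $j$.
\end{proof}

The main step is a coupling on a single block.

\begin{lem}
\label{L-BLOCK}
There are absolute constants $K_0$ and $N_0$ with the following property. Let
$N\ge N_0$ and $s$ be integers with $|s|\le N/2$, and let $x=sN^{-a}$. The chain
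\eqref{TRANS} started from $S_N=s$ can be coupled with a Brownian motion $B$ so that
\[
\dP\Bigl(\max_{N\le k\le2N}\Bigl|S_k-k^a\Bigl(x+\int_N^kf_x\,dB\Bigr)\Bigr|>K_0\log N\Bigr)
\le N^{-1/4}.
\]
\end{lem}

\begin{proof}
In this proof all constants are absolute and $N$ is large. Unspecified sums and products
run over $N\le k<2N$, and $\|y\|=\max_{N\le k\le2N}|y_k|$.

\smallskip
\noindent{\it Step 1: two changes of measure.}
For $N\le k\le2N$, let
\[
\pi_k=\prod_{i=N}^{k-1}\Bigl(1+\frac ai\Bigr),\quad m_k=s\pi_k,\quad
\mu_k=\frac{am_k}k,\quad w_k=1-\mu_k^2,\quad c_k=\frac a{kw_k}.
\]
We have $1/3\le\pi_k\le2$ and $\pi_k=(k/N)^a(1+O(1/N))$. Since
$\mu_{k+1}=\mu_k(k+a)/(k+1)$, we also have $|\mu_k|\le1/2$ and
$|\mu_{k+1}-\mu_k|\le1/N$. Hence
\begin{equation}
\label{CK}
3/4\le w_k\le1,\qquad|c_k|\le C/N,\qquad|c_{k+1}-c_k|\le C/N^2.
\end{equation}
Put $Y_k=S_k-m_k$ and $\xi_k=Y_{k+1}-Y_k=X_{k+1}-\mu_k$. Denote by $P$ the law of
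$Y=(Y_k)$ under \eqref{TRANS}, and by $P'$ the law of the Gaussian sequence
\begin{equation}
\label{AR}
Z_N=0,\qquad Z_{k+1}=\Bigl(1+\frac ak\Bigr)Z_k+\sqrt{w_k}\,g_k,
\end{equation}
where the $g_k$ are independent $\cN(0,1)$ variables. We first couple $P$ and $P'$.

Consider a reference probability $\dQ$ under which the $X_{k+1}$ are independent signs
with means $\mu_k$, and under which $Z_N=0$ and the increments $\zeta_k=Z_{k+1}-Z_k$ are
independent with laws $\cN(0,w_k)$. By Sakhanenko's theorem, the joint law can be chosen
so that
\begin{equation}
\label{SAK}
\dE_\dQ\bigl[\exp(c\|Y-Z\|/4)\bigr]\le1+N.
\end{equation}
For $e=\pm1$, we have $e/(1+e\mu_k)=(e-\mu_k)/w_k$, and therefore
\[
\frac{1+e(\mu_k+aY_k/k)}{1+e\mu_k}=1+c_kY_k(e-\mu_k).
\]
It follows that $Y$ has law $P$ under $D\cdot\dQ$, and $Z$ has law $P'$ under
$D'\cdot\dQ$, where
\[
D=\prod(1+c_kY_k\xi_k),\qquad
D'=\exp\Bigl(\sum c_kZ_k\zeta_k-\frac12\sum c_k^2w_kZ_k^2\Bigr).
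\]

\smallskip
\noindent{\it Step 2: comparison of the densities.}
For a path $y$ with $y_N=0$, let
\[
\Phi(y)=\frac12\sum c_k(y_{k+1}^2-y_k^2-w_k)-\frac12\sum c_k^2w_ky_k^2.
\]
By summation by parts and \eqref{CK}, $\Phi(y)$ is the sum of a bounded constant and of a
form $\sum_{k=N}^{2N}d_ky_k^2$ with $\sum_{k=N}^{2N}|d_k|\le C/N$. Thus
\begin{equation}
\label{PHI}
|\Phi(y)|\le C\Bigl(1+\frac{\|y\|^2}N\Bigr),\qquad
|\Phi(y)-\Phi(z)|\le\frac CN\|y-z\|\,(\|y\|+\|z\|).
\end{equation}
Let $E_1=\{\|Y\|^2\le400N\log N\}$. The identity
$2y_k(y_{k+1}-y_k)=y_{k+1}^2-y_k^2-(y_{k+1}-y_k)^2$ gives
\begin{equation}
\label{LOGD1}
\log D'=\Phi(Z)-\frac12\sum c_k(\zeta_k^2-w_k).
\end{equation}
Together with $\log(1+u)=u-u^2/2+O(|u|^3)$, it also gives, on $E_1$,
\begin{equation}
\label{LOGD}
\log D=\Phi(Y)-\frac12\sum(c_k+c_k^2Y_k^2)(\xi_k^2-w_k)
+O\Bigl(\frac{(\log N)^{3/2}}{\sqrt N}\Bigr).
\end{equation}
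In particular, $D\le N^{C_1}$ on $E_1$ for some constant $C_1$. Under $P$, the sequence
$(Y_k/\pi_k)$ is a martingale with increments bounded by $6$. The maximal form of Azuma's
inequality yields $\dE_\dQ[D\mathbf 1_{E_1^c}]\le2/N$.

Let $E_2$ be the event on which $\|Y-Z\|\le C_2\log N$ and both sums
\[
\sum c_k(\zeta_k^2-w_k),\qquad
\sum\bigl(c_k+c_k^2\min(Y_k^2,400N\log N)\bigr)(\xi_k^2-w_k)
\]
are at most $N^{-1/3}$ in absolute value. Under $\dQ$, the first sum has independent
centered terms, which are subexponential on the scale $1/N$. The second one is a
martingale with increments $O(\log N/N)$. By the inequalities of Bernstein and Azuma,
each of them exceeds $N^{-1/3}$ in absolute value with probability at most
$2\exp(-N^{1/3}/(C\log^2N))$. In view of \eqref{SAK}, we can fix $C_2$ such that
$\dQ(E_2^c)\le N^{-C_1-1}$. With $E=E_1\cap E_2$, we obtain
\[
\dE_\dQ[D\mathbf 1_E]\ge1-2/N-N^{C_1}\dQ(E_2^c)\ge1-3/N.
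\]
Moreover, \eqref{PHI}, \eqref{LOGD1} and \eqref{LOGD} show that
$|\log D-\log D'|\le2N^{-1/3}$ on $E$.

Let $\nu$ be the image under $(Y,Z)$ of the measure $\min(D,D')\mathbf 1_E\cdot\dQ$. It
is carried by $\{\|y-z\|\le C_2\log N\}$, its marginals satisfy $\nu_1\le P$ and
$\nu_2\le P'$, and its mass $|\nu|$ is at least $1-2N^{-1/3}-3/N$. Adding to $\nu$ the
measure $(P-\nu_1)\otimes(P'-\nu_2)/(1-|\nu|)$, or nothing if $|\nu|=1$, we get a
coupling of $P$ and $P'$ for which
\begin{equation}
\label{YZ}
\dP(\|Y-Z\|>C_2\log N)\le2N^{-1/3}+3/N.
\end{equation}

\smallskip
\noindent{\it Step 3: passage to continuous time.}
Under this coupling, \eqref{AR} defines independent $\cN(0,1)$ variables $g_i$, and
$Z_k=\sum_{i=N}^{k-1}\pi_k\pi_{i+1}^{-1}\sqrt{w_i}\,g_i$. Choose $B$ such that
$\int_i^{i+1}f_x\,dB=(\int_i^{i+1}f_x^2)^{1/2}g_i$ for $N\le i<2N$. Since
$\mu_i=axi^{a-1}+O(1/N)$, we have uniformly
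\[
m_k=xk^a+O(1),\qquad
\frac{\pi_k\sqrt{w_i}}{\pi_{i+1}}=k^a\Bigl(\int_i^{i+1}f_x^2\Bigr)^{1/2}+O(1/N).
\]
Consequently, $m_k+Z_k$ differs from $k^a(x+\int_N^kf_x\,dB)$ by at most
$C(1+\max_i|g_i|)$. As $\dP(\max_i|g_i|>\log N)\le1/N$, the lemma follows from
\eqref{YZ}.
\end{proof}

To put the blocks together, we separate the endpoints of a Gaussian block from its
bridge. From now on, $j\ge1$, $N$ stands for $2^j$, and $I_j=[N,2N]$. For $t\in I_j$, let
\[
T_j(x)=\int_N^{2N}f_x^2,\qquad u_{j,x}(t)=\frac1{T_j(x)}\int_N^tf_x^2.
\]
Note that $T_j(x)$ is of order $N^{1-2a}$, uniformly in $x$. For real numbers $y,y'$ and
a continuous function $b$ on $[0,\infty)$, define
\[
H_j(t;x,y,y',b)=y+u_{j,x}(t)(y'-y)+\int_N^tf_x\,db-u_{j,x}(t)\int_N^{2N}f_x\,db,
\]
where the integrals are understood by integration by parts. This function of $t$ equals
$y$ at $N$ and $y'$ at $2N$. It has three further properties.

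\begin{itemize}
\item[(H1)] If $B$ is a Brownian motion and $U$ is an independent $\cN(0,T_j(x))$
variable, then $H_j(\cdot\,;x,y,y+U,B)-y$ has the law of $(\int_N^tf_x\,dB)_{t\in I_j}$.
\item[(H2)] Changing $y$ by $\delta$ changes $H_j$ by at most $|\delta|$.
\item[(H3)] If $|x|,|x'|\le N^{1-a}/2$, replacing $x$ by $x'$ changes $H_j$ by at most
\[
C|x^2-x'^2|N^{2a-2}\Bigl(|y'-y|+N^{-a}\max_{I_j}|b-b(N)|\Bigr).
\]
\end{itemize}
Indeed, (H1) holds because $\int_N^tf_x\,dB-u_{j,x}(t)\int_N^{2N}f_x\,dB$ is uncorrelated
with $\int_N^{2N}f_x\,dB$, and (H2) because $0\le u_{j,x}\le1$. For (H3), write
\[
f_x(t)-f_{x'}(t)=\frac{a^2(x'^2-x^2)\,t^{a-2}}{\sigma_x(t)+\sigma_{x'}(t)}.
\]
The supremum and the total variation of this function on $I_j$ are at most
$C|x^2-x'^2|N^{a-2}$, and those of $f_x$ are at most $CN^{-a}$. Finally,
$|u_{j,x}-u_{j,x'}|\le C|x^2-x'^2|N^{2a-2}$.

Let $\Pi$ be the law of a sequence $((\gamma_j,B_j))_{j\ge1}$ in which the $\gamma_j$ are
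$\cN(0,1)$ variables, the $B_j$ are Brownian motions, and all of them are independent.
Put $K=3K_0$, and
\[
\lambda=0\quad\text{if }a\le1/2,\qquad\qquad\lambda=L\quad\text{if }a>1/2.
\]

\begin{lem}
\label{L-GLUE}
There are real random variables $y_j$ and Brownian motions $B_j$, $j\ge1$, with the
following properties.
\begin{itemize}
\item[(a)] Almost surely,
\[
\limsup_{j\to\infty}\frac1{\log N}\max_{n\in I_j}
\bigl|S_n-n^aH_j(n;\lambda,y_j,y_{j+1},B_j)\bigr|\le K.
\]
\item[(b)] With $\gamma_j=(y_{j+1}-y_j)/\sqrt{T_j(0)}$, the law of
$\bigl(y_1,((\gamma_j,B_j))_{j\ge1}\bigr)$ is absolutely continuous with respect to
$\Leb\otimes\Pi$.
\item[(c)] If $a>1/2$, then $y_j\to L$ almost surely.
\end{itemize}
\end{lem}

\begin{proof}
Put $x_j=N^{-a}S_N$. We build the walk block by block, along with a filtration
$(\cG_j)$. The $\sigma$-field $\cG_1$ is generated by $S_1$, $S_2$ and an independent
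$\cN(0,1)$ variable $y_1$. Given $\cG_j$, we draw $(S_n)_{n\in I_j}$ according to
\eqref{TRANS}, together with a pair $(g_j,B_j)$ made of an $\cN(0,1)$ variable and an
independent Brownian motion. We add these objects to $\cG_j$ to form $\cG_{j+1}$, and we
set
\[
y_{j+1}=x_j+\sqrt{T_j(x_j)}\,g_j.
\]
If $N\ge N_0$ and $|S_N|\le N/2$, Lemma \ref{L-BLOCK} and (H1) allow us to couple the
block with the pair so that, with conditional probability at least $1-N^{-1/4}$,
\begin{equation}
\label{GOOD}
\max_{n\in I_j}\bigl|S_n-n^aH_j(n;x_j,x_j,y_{j+1},B_j)\bigr|\le K_0\log N.
\end{equation}
Otherwise, we draw them independently. As $S_N$ takes finitely many values, no question
of measurability arises.

By \eqref{ROUGH} and the Borel--Cantelli lemma, \eqref{GOOD} holds almost surely for all
large $j$. The estimates below are also almost sure. Evaluating \eqref{GOOD} at the right
endpoint of $I_{j-1}$, we find that for large $j$
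\begin{equation}
\label{XY}
|x_j-y_j|\le K_0N^{-a}\log N.
\end{equation}
Gaussian tail bounds give $g_j=O(j)$, and then
\begin{equation}
\label{SIZES}
y_{j+1}-y_j=O(jN^{1/2-a}),\qquad\max_{I_j}|B_j-B_j(N)|=O(j\sqrt N).
\end{equation}
If $a>1/2$, then $x_j\to L$, so that (c) follows from \eqref{XY}. Summing \eqref{SIZES}
and using \eqref{XY} again, we get in this case $x_j-L=O(jN^{1/2-a})$.

To prove (a), we make two substitutions in \eqref{GOOD}. By (H2) and \eqref{XY},
replacing the initial value $x_j$ by $y_j$ costs at most $2K_0\log N$. By (H3) and
\eqref{SIZES}, replacing the parameter $x_j$ by $\lambda$ costs
\[
O\bigl(|x_j^2-\lambda^2|\,N^{2a-2}\,j\sqrt N\bigr).
\]
If $a\le1/2$, this is $O(jS_N^2N^{-3/2})$, which tends to zero by \eqref{ROUGH}. If
$a>1/2$, it is $O(j^2N^{a-1})$, which tends to zero as well. This proves (a).

For (b), write $\gamma_j=h_j+\rho_jg_j$, where
\[
h_j=\frac{x_j-y_j}{\sqrt{T_j(0)}},\qquad
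\rho_j=\Bigl(\frac{T_j(x_j)}{T_j(0)}\Bigr)^{1/2}\in[\sqrt3/2,1]
\]
are $\cG_j$-measurable. We have $h_j=O(jN^{-1/2})$ and $1-\rho_j^2\le(S_N/N)^2$, so
both sequences decay geometrically in $j$. Since $g_j=O(j)$, the products
\[
\Lambda_k=\prod_{j=1}^k\rho_j\exp\Bigl(\frac{g_j^2-\gamma_j^2}2\Bigr)
\]
converge almost surely to a limit $\Lambda\in(0,\infty)$. The $j$th factor is the ratio,
at the point $\gamma_j$, of the $\cN(0,1)$ density to the conditional density of
$\gamma_j$ given $\cG_j$ and $B_j$. Let $\Xi=(y_1,((\gamma_j,B_j))_j)$ and
$\Pi'=\cN(0,1)\otimes\Pi$. Successive conditioning gives
$\dE[\Lambda_k\mathbf 1_A(\Xi)]=\Pi'(A)$ whenever $A$ depends only on $y_1$ and on the
first $k$ pairs. By Fatou's lemma,
\[
\dE[\Lambda\mathbf 1_A(\Xi)]\le\Pi'(A)
\]
for every set $A$ depending on finitely many coordinates. Both sides are finite measures
in $A$, so the monotone class theorem extends the inequality to all measurable sets. As
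$\Lambda>0$, we conclude that $\Pi'(A)=0$ implies $\dP(\Xi\in A)=0$.
\end{proof}

\section*{Appendix B \\ Proofs of the logarithmic approximation results}
\setcounter{section}{2}
\setcounter{equation}{0}
\setcounter{lem}{0}

\begin{center}{\bf B.1. The diffusive and critical regimes.}\end{center}

\begin{proof}[\bf Proof of the upper bounds in Theorems \ref{T-DR} and \ref{T-CR}]
Let $\theta(t)=t^{1-2a}/(1-2a)$ if $a<1/2$ and $\theta(t)=\log t$ if $a=1/2$. With
$\theta_j=\theta(2^j)$, we have $\theta_1>0$, $\theta_{j+1}-\theta_j=T_j(0)$ and
$\theta_j\to\infty$. Let $Q$ be the law of $((W'(\theta_j),B'_j))_{j\ge1}$, where
$W',B'_1,B'_2,\ldots$ are independent Brownian motions. By Lemma \ref{L-GLUE}(b), the
law of $((y_j,B_j))_j$ is absolutely continuous with respect to $Q$.

We check that $Q$ is trivial on the tail $\sigma$-field. Let $A$ be a tail set, and let
$F_j(y)$ be its probability when the sequence is continued from $W'(\theta_j)=y$. For
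every $i>j$, $F_j(y)$ is the integral of $F_i$ against $\cN(y,\theta_i-\theta_j)$. Hence
$|F_j(y)-F_j(y')|$ is at most the total variation distance between
$\cN(y,\theta_i-\theta_j)$ and $\cN(y',\theta_i-\theta_j)$, which vanishes as
$i\to\infty$. Thus $F_j$ is constant. By the Markov property, $A$ is independent of the
first $j$ terms for every $j$, and so $Q(A)\in\{0,1\}$.

Lemma \ref{L-EXACT} provides a sequence $((y^*_j,B^*_j))_j$ with law $Q$ which coincides
with $((y_j,B_j))_j$ from some index on. By (H1), the process equal to
$H_j(t;0,y^*_j,y^*_{j+1},B^*_j)$ on each $I_j$ has the law of $(W'(\theta(t)))_{t\ge2}$.
It can therefore be written as $W(\theta(t))$ for a Brownian motion $W$. Now
\eqref{KMT-DR} and \eqref{KMT-CR} follow from Lemma \ref{L-GLUE}(a).
\end{proof}

\begin{center}{\bf B.2. The superdiffusive regime.}\end{center}

\begin{proof}[\bf Proof of the upper bound in Theorem \ref{T-SR}]
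By Lemma \ref{L-GLUE}(c),
\[
L=y_1+\sum_{j=1}^\infty\sqrt{T_j(0)}\,\gamma_j\as
\]
The series also converges $\Pi$-almost surely. By Fubini's theorem, adding it to the
first coordinate preserves $\Leb\otimes\Pi$. Lemma \ref{L-GLUE}(b) thus shows that the
law of $(L,((\gamma_j,B_j))_j)$ is absolutely continuous with respect to
$\Leb\otimes\Pi$. In particular, $L$ has a density, as was proved in \cite{GLR}, and the
conditional law of $((\gamma_j,B_j))_j$ given $L$ is absolutely continuous with respect
to $\Pi$.

Define $\Pi_x$ in the same way as $\Pi$, except that $\gamma_j$ has variance
$T_j(x)/T_j(0)$. This ratio is $1+O(N^{2a-2})$, so $\Pi_x$ is equivalent to $\Pi$ by
Kakutani's theorem. It is trivial on the tail $\sigma$-field by Kolmogorov's zero--one
law. Lemma \ref{L-EXACT} gives a sequence $((\gamma^*_j,B^*_j))_j$, with conditional law
$\Pi_L$ given $L$, which coincides with $((\gamma_j,B_j))_j$ from some index on. Set
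\[
y^*_j=L-\sum_{i\ge j}\sqrt{T_i(0)}\,\gamma^*_i,\qquad
G(t)=H_j(t;L,y^*_j,y^*_{j+1},B^*_j)-L\quad(t\in I_j).
\]
Then $y^*_j=y_j$ for large $j$, and Lemma \ref{L-GLUE}(a) becomes
\begin{equation}
\label{SG}
\limsup_{n\to\infty}\frac{|S_n-n^a(L+G(n))|}{\log n}\le K\as
\end{equation}
Given $L$, property (H1) shows that $G$ is continuous with independent increments, that
$G(t)-G(s)$ has law $\cN(0,\int_s^tf_L^2)$ for $s<t$, and we have $G(2^j)\to0$. Hence the
relations $W(0)=0$ and
\begin{equation}
\label{GW}
G(t)=W(\tau_L(t)),\qquad t\ge2,
\end{equation}
define, conditionally on $L$, a Brownian motion on $[0,\tau_L(2)]$. We continue it with
independent Brownian increments. The conditional law of $W$ given $L$ is then the Wiener
measure, so $W$ is independent of $L$. Finally, \eqref{KMT-SR} follows from \eqref{SG},
\eqref{GW} and \eqref{TAU}.
\end{proof}

\begin{center}{\bf B.3. Optimality.}\end{center}

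\begin{proof}[\bf Proof of the lower bounds in Theorems \ref{T-DR} to \ref{T-BELOW}]
Denote by $A_n$ the approximation of $S_n$ in the theorem under consideration. In the
case of Theorem \ref{T-SR}, we argue conditionally on $L$. For large $j$, let
$\ell=\lfloor(\log N)/2\rfloor$ and $n_i=N+i\ell$. For a sequence $z$, put
\[
\Delta_i(z)=z_{n_{i+1}}-(n_{i+1}/n_i)^az_{n_i},\qquad0\le i<\lfloor N/\ell\rfloor.
\]
These operators vanish on multiples of $(n^a)$. In all four cases, the $\Delta_i(A)$ are
independent centered Gaussian variables with variances $\ell(1+o(1))$, uniformly in $i$.
For $0<\veps<1$, it follows that
\[
\dP\Bigl(\max_i\Delta_i(A)\le(1-\veps)\log N\Bigr)
\le\bigl(1-N^{-(1-\veps)^2+o(1)}\bigr)^{\lfloor N/\ell\rfloor},
\]
which is summable in $j$. On the other hand, the steps of the walk have size one and
$S_n=o(n)$, so $\max_i\Delta_i(S)\le(1/2+o(1))\log N$ almost surely. Consequently,
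almost surely,
\[
(1/2-\veps-o(1))\log N\le\max_i\Delta_i(A-S)\le(2+o(1))\max_{n\in I_j}|A_n-S_n|.
\]
It remains to let $\veps$ tend to zero.
\end{proof}

\section*{Appendix C \\ Proofs of the results on the deterministic clock}
\setcounter{section}{3}
\setcounter{equation}{0}
\setcounter{lem}{0}

In this appendix, $1/2<a<1$ and $G$ is the process in \eqref{SG} and \eqref{GW}. We keep
the notation $N=2^j$ and we put
\[
\eta_j=N^{2a-2},\qquad\text{so that}\qquad\eta_j^2\sqrt N=N^{4a-7/2}=N^{8p-15/2}.
\]
On $I_j$, the speeds of the clocks $\tau_L$ and $\tau_0$ differ by a relative amount of
order $\eta_j$. About $\eta_j^{-2}$ Gaussian observations are needed to detect such a
difference. Both proofs make this precise: the coarse scales can be left unchanged, while
the scales finer than about $N\eta_j^2$ have to be corrected.

\medskip
\begin{center}{\bf C.1. The upper bounds.}\end{center}

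\begin{lem}
\label{L-CLOCK}
Let $\varphi$ be positive and nondecreasing, and assume \eqref{TEST}. There is a
Brownian motion $\widetilde W$, independent of $L$, such that
\[
G(n)-\widetilde W(\tau_0(n))=O\bigl(n^{3a-7/2}\varphi(n)\bigr)\as
\]
\end{lem}

\begin{proof}
By \eqref{TEST} and monotonicity, $\sum_i\varphi(2^i)^{-2}<\infty$. Let
\[
\psi_j=\min\Bigl(j,\ \min_{1\le i\le j}2^{(j-i)/4}\varphi(2^i)\Bigr).
\]
Since $\psi_j^{-2}\le j^{-2}+\sum_{i\le j}2^{-(j-i)/2}\varphi(2^i)^{-2}$, we have
\begin{equation}
\label{PSI}
\sum_j\psi_j^{-2}<\infty,\qquad\psi_j\le\min(j,\varphi(N)),\qquad
\psi_{j+1}\le2^{1/4}\psi_j\quad(j\ge6).
\end{equation}
Let $\ell_j$ be the smallest number in $\{1,2,4,\ldots\}$ which is at least
$\min(N,N\eta_j^2\psi_j^2)$. Then $\ell_j$ divides $N$, $\sum_j\ell_j/N<\infty$, and
$\ell_j\ge N\eta_j^2\psi_j^2$ for large $j$.

For $n\ge2$, write
\[
G(n+1)-G(n)=\sqrt{v_n}\,r_ng_n,\qquad v_n=\int_n^{n+1}f_0^2,\qquad
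r_n=\Bigl(\frac1{v_n}\int_n^{n+1}f_L^2\Bigr)^{1/2}.
\]
The $g_n$ are independent $\cN(0,1)$ variables, independent of $L$. We work conditionally
on $L$, and constants may depend on $L$. As $r_n^2$ is a weighted average of
$\sigma_L^2$ over $[n,n+1]$, we have for $n\in I_j$
\begin{equation}
\label{RN}
0\le1-r_n\le\min(1/2,C\eta_j),\qquad|r_{n+1}-r_n|\le C\eta_j/N.
\end{equation}

\smallskip
\noindent{\it Step 1: correction of the fine scales.}
Split $\{N,\ldots,2N-1\}$ into $N/\ell_j$ cells of $\ell_j$ consecutive integers. For a
cell $J$, let $r_J$ be the value of $r_n$ at its first point. The orthonormal Haar basis
of $\dR^J$ consists of a constant vector and, for $0\le k<\log_2\ell_j$, of $2^k$ vectors
of level $k$. The latter are supported by disjoint intervals of length $\ell_j2^{-k}$.
Each of them has sum zero and partial sums bounded by $(\ell_j2^{-k})^{1/2}$.

Let $\chi_R(z)=\max(-R,\min(z,R))$. We define $(e_n)_{n\in J}$ by replacing each Haar
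coefficient $\zeta$ of $(g_n)_{n\in J}$ with
\begin{equation}
\label{MAP}
\Psi(\zeta)=r_J\zeta+(1-r_J)\chi_R(\zeta),
\end{equation}
where $R=0$ for the constant vector and $R=k+1$ at level $k$.

\smallskip
\noindent{\it Step 2: size of the correction.}
The sum of $e_n-r_Jg_n$ over $J$ is zero. At most one Haar vector of each level
contributes to a given partial sum, so these partial sums are bounded by
\[
C\eta_j\sum_{k\ge0}(k+1)(\ell_j2^{-k})^{1/2}\le C'\eta_j\sqrt{\ell_j}.
\]
The variables $(r_J-r_n)g_n$, where $N\le n<2N$ and $J$ is the cell of $n$, are
independent and centered. By \eqref{RN}, their total variance is at most
$C\eta_j^2\ell_j^2/N$. Since $\sum_j\ell_j/N<\infty$, Kolmogorov's inequality and the
Borel--Cantelli lemma show that their partial sums are at most $\eta_j\sqrt{\ell_j}$ in
absolute value for large $j$. Both kinds of sums vanish if $\ell_j=1$, and otherwise
$\ell_j\le2N\eta_j^2\psi_j^2$. Hence
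\[
\max_{N\le n<2N}\Bigl|\sum_{i=N}^n(e_i-r_ig_i)\Bigr|=O(N^{4a-7/2}\psi_j)\as
\]
The weights $\sqrt{v_i}$ decrease and are at most $N^{-a}$ on $I_j$. By Abel summation,
the sums of $\sqrt{v_i}(e_i-r_ig_i)$ over subintervals of $\{N,\ldots,2N-1\}$ are
$O(N^{3a-7/2}\psi_j)$. By \eqref{PSI} and $3a-7/2<-1/2$, this bound decreases
geometrically in $j$. Therefore
\begin{equation}
\label{TAILSUM}
\sum_{i\ge n}\sqrt{v_i}\,(e_i-r_ig_i)=O\bigl(n^{3a-7/2}\varphi(n)\bigr)\as
\end{equation}

\smallskip
\noindent{\it Step 3: absolute continuity.}
With $\delta=1-r_J\in[0,1/2]$ and $\kappa_R(z)=z-\chi_R(z)$, the map \eqref{MAP} is
$\Psi(z)=z-\delta\kappa_R(z)$. It is an increasing bijection with
$\Psi'(z)=1-\delta\mathbf 1_{|z|>R}$ almost everywhere. If $\zeta$ has law $\cN(0,1)$,
Gaussian integration by parts gives $\dE[\zeta\kappa_R(\zeta)]=\dP(|\zeta|>R)$. The
relative entropy of the law of $\Psi(\zeta)$ with respect to $\cN(0,1)$ is thus
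\begin{align*}
\dE\Bigl[\frac{\Psi(\zeta)^2-\zeta^2}2-\log\Psi'(\zeta)\Bigr]
&=\frac{\delta^2}2\dE[\kappa_R(\zeta)^2]-\bigl(\delta+\log(1-\delta)\bigr)\dP(|\zeta|>R)\\
&\le2\delta^2e^{-R^2/2},
\end{align*}
because $\dE[\kappa_R(\zeta)^2]$ and $\dP(|\zeta|>R)$ are both at most $e^{-R^2/2}$.
Relative entropy is additive over independent coordinates, and the standard Gaussian law
is invariant under an orthogonal change of basis. So each cell of the $j$th block
contributes at most
\[
C\eta_j^2\Bigl(1+\sum_{k\ge0}2^ke^{-(k+1)^2/2}\Bigr)\le C'\eta_j^2
\]
to the relative entropy of the law of $(e_n)_{n\ge2}$ with respect to the law of an
independent $\cN(0,1)$ sequence. For large $j$, the whole block contributes at most
$C'\eta_j^2N/\ell_j\le C'\psi_j^{-2}$. By \eqref{PSI}, the total entropy is finite,
which implies absolute continuity.

Lemma \ref{L-EXACT} now gives a sequence $(e^*_n)$ of independent $\cN(0,1)$ variables,
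independent of $L$, such that $e^*_n=e_n$ for large $n$. There is a Brownian motion
$\widetilde W$, independent of $L$, such that
$\widetilde W(\tau_0(n))=-\sum_{i\ge n}\sqrt{v_i}\,e^*_i$ for all $n\ge2$. Since
$G(n)=-\sum_{i\ge n}\sqrt{v_i}\,r_ig_i$, the lemma follows from \eqref{TAILSUM}.
\end{proof}

\begin{proof}[\bf Proof of \eqref{KMT-BELOW} and \eqref{UPPER}]
By \eqref{SG} and Lemma \ref{L-CLOCK},
\[
|R_n(\widetilde W)|\le(K+o(1))\log n+O\bigl(n^{8p-15/2}\varphi(n)\bigr)\as
\]
If $p>15/16$, this is \eqref{UPPER}. If $p\le15/16$, we choose
$\varphi(t)=(\log(1+t))^{3/4}$, which satisfies \eqref{TEST}. The last term is then
$o(\log n)$, and we obtain \eqref{KMT-BELOW}.
\end{proof}

\begin{center}{\bf C.2. The lower bound above the threshold.}\end{center}

\begin{proof}[\bf Proof of \eqref{LOWER}]
Here $7/8<a<1$ and the series in \eqref{TEST} diverges. Let $\widetilde W$ be an
arbitrary Brownian motion, and put
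\[
\widetilde G(n)=\widetilde W(\tau_0(n)),\qquad
M=\limsup_{n\to\infty}\frac{|R_n(\widetilde W)|}{n^{4a-7/2}\varphi(n)}.
\]
We realize $G$ on a further extension of the probability space. Since $4a-7/2>0$, we
deduce from \eqref{SG} that
\begin{equation}
\label{DEFM}
\limsup_{n\to\infty}\frac{|\widetilde G(n)-G(n)|}{n^{3a-7/2}\varphi(n)}=M\as
\end{equation}
We shall tell $G$ from $\widetilde G$ through their quadratic variations along a
suitable grid.

Let $\varphi_j=\varphi(2N)$ and $\cJ=\{j:\varphi_j\le j\}$. The series
$\sum_j\varphi_j^{-2}$ diverges and its part outside $\cJ$ converges, so
$\sum_{j\in\cJ}\varphi_j^{-2}=\infty$. Fix $0<\veps<1$. For large $j\in\cJ$, let $k_j$ be
the power of two such that
\begin{equation}
\label{KJ}
\veps/2<k_j\eta_j^2\varphi_j^2\le\veps.
\end{equation}
We have $\veps N^{4-4a}/(2j^2)\le k_j\le\sqrt N/\varphi(1)^2$. After removing finitely
many indices from $\cJ$, we may therefore assume that $k_j$ is an integer dividing $N$,
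and we have $\sum_{j\in\cJ}1/k_j<\infty$. From now on, $j$ ranges over $\cJ$. With
$n_i=N+iN/k_j$, consider the seminorm given by
\[
\|z\|_j^2=\frac1{k_j}\sum_{i=0}^{k_j-1}
\frac{(z(n_{i+1})-z(n_i))^2}{\tau_0(n_i)-\tau_0(n_{i+1})}.
\]
The denominators are at least $N^{1-2a}/(4k_j)$, whence
\begin{equation}
\label{SEMI}
\|z\|_j\le4\sqrt{k_j}\,N^{a-1/2}\max_{n\in I_j}|z(n)|.
\end{equation}

The variables $\|\widetilde G\|_j^2$ are independent, with mean $1$ and variance $2/k_j$.
Given $L$, the variables $\|G\|_j^2$ are independent, with variance at most $2/k_j$. As
$\eta_j/2\le t^{2a-2}\le\eta_j$ on $I_j$, their means satisfy for large $j$
\[
1-a^2L^2\eta_j\le\dE\bigl[\|G\|_j^2\,\big|\,L\bigr]\le1-a^2L^2\eta_j/2.
\]
By Chebyshev's inequality and the Borel--Cantelli lemma, $\|\widetilde G\|_j$ and
$\|G\|_j$ both tend to $1$ almost surely.

Put $\omega_j=k_j\eta_j^2$ and $\Omega_m=\sum_{j\le m}\omega_j$. By \eqref{KJ},
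$\Omega_m\to\infty$, and, as for any positive sequence,
$\sum_j\omega_j/\Omega_j^2<\infty$. The variance of
$\omega_j\|\widetilde G\|_j^2/\eta_j$ and the conditional variance of
$\omega_j\|G\|_j^2/\eta_j$ are at most $2\omega_j$. We apply Kolmogorov's strong law to
each of these two sequences separately, which requires nothing on their joint law.
Subtracting, we get
\[
\liminf_{m\to\infty}\frac1{\Omega_m}\sum_{j\le m}\omega_j\,
\frac{\|\widetilde G\|_j^2-\|G\|_j^2}{\eta_j}\ge\frac{a^2L^2}2\as
\]
Since $\|\widetilde G\|_j+\|G\|_j\to2$, the triangle inequality leads to
\begin{equation}
\label{GAP}
\limsup_{j\to\infty}\frac{\|\widetilde G-G\|_j}{\eta_j}\ge\frac{a^2L^2}4\as
\end{equation}
On the event $\{M<\infty\}$, however, \eqref{DEFM}, \eqref{KJ} and \eqref{SEMI} give
\[
\|\widetilde G-G\|_j\le4(M+o(1))\sqrt{k_j}\,\eta_j^2\varphi_j
\le4(M+o(1))\sqrt\veps\,\eta_j.
\]
Comparing with \eqref{GAP}, we find that $a^2L^2\le16M\sqrt\veps$ almost surely on this
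event. Letting $\veps$ tend to zero along a sequence, we obtain $L=0$ almost surely on
$\{M<\infty\}$. We saw in Appendix B that $L$ has a density. Hence $M=\infty$ almost
surely, and Theorem \ref{T-ABOVE} is proved.
\end{proof}

\end{document}
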